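# Regularity of weighted oriented graphs: arbitrary orientations, and all powers of directed paths and cycles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $D$ be an orientation of a finite simple graph $G$ on a vertex set $V$, with positive integer weights $w_v$. As usual, sources have weight 1. In $R=\Bbbk[x_v:v\in V]$, with $\Bbbk$ any field, the edge ideal is
$$I=I(D)=(x_ux_v^{w_v}: u\to v).$$
Put $V^+=\{v:w_v\ge2\}$. A path or cycle is *directed*, or naturally oriented, if all its arrows point the same way.

### Previous results

Beyarslan, Biermann, Lin and O'Keefe [1] computed $\operatorname{reg}R/I$ for directed paths and cycles. They left open the problem of finding formulas for regularity and projective dimension for arbitrary weighted oriented graphs, and even for arbitrarily oriented paths and cycles. The best further results known to me are the following.

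- When all vertices of $V^+$ are sinks, Mandal and Pradhan [2] computed the regularity for paths and cycles. Results of Blekherman, Li and Zhou [3] also cover forests and co-chordal graphs under this hypothesis.
- Chau and Kara [4] constructed minimal resolutions for weighted oriented forests and cycles, and derived recursions for Betti numbers and projective dimension.
- The regularity of all powers is known for unweighted forests and cycles [5]. It is also known for rooted forests and directed cycles whose non-leaf vertices all have weight at least 2 [6, 7], and for Cohen–Macaulay forests whose leaves are sinks [8].

### New results

For $A\subseteq V$, let $N^+(A)$ be the set of heads of arrows with tail in $A$. This set may meet $A$. Put
$$G_A=G-N^+(A),\qquad \omega(A)=\sum_{v\in A}(w_v-1),\qquad \mu(A)=\max_{v\in A}w_v.$$
Write $\operatorname{Ind}$ for the independence complex, and for $W\subseteq V$ put
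$$h(W)=\max\{j:\widetilde H_{j-1}(\operatorname{Ind}G[W];\Bbbk)\ne0\}.$$
Thus $h(\emptyset)=0$, and $h(W)=-\infty$ if the complex is acyclic. For an unweighted graph, $\operatorname{reg}$ and $\operatorname{pd}$ refer to the quotient by its edge ideal.

The first theorem reduces both invariants to unweighted induced subgraphs.

**Theorem A.** For every weighted oriented graph,
$$\operatorname{reg}R/I=\max\{\omega(A)+h(W): A\subseteq V^+,\ A\setminus N^+(A)\subseteq W\subseteq V\setminus N^+(A)\},$$
$$\operatorname{pd}R/I=\max_{A\subseteq V^+}\{|N^+(A)|+\operatorname{pd}G_A\}.$$

The second theorem makes these formulas purely combinatorial for two classes. If $G$ is a path or cycle, call $A\subseteq V^+$ *admissible* if no component of $G_A$ is a path $v_1v_2\cdots v_{3k+1}$, $k\ge0$, with $v_1,v_4,\dots,v_{3k+1}\in A$. With $P$ running over the components of $G_A$, put
$$\rho(A)=\omega(A)+\sum_P\left\lfloor\frac{|P|+1}{3}\right\rfloor .$$

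A graph is *weakly chordal* if neither it nor its complement has an induced cycle of length at least 5. Forests and chordal graphs are examples. A family of vertex-disjoint complete bipartite subgraphs, not necessarily induced, is *strongly disjoint* if one can choose an edge from each member so that the chosen edges form an induced matching. The empty family is allowed.

**Theorem B.** Let the orientation and weights be arbitrary.

1. If $G$ is a path or cycle, then
$$\operatorname{reg}R/I=\max_{A\text{ admissible}}\rho(A),\qquad \operatorname{pd}R/I=\max_{A\subseteq V^+}\Big\{|N^+(A)|+\sum_P\pi(P)\Big\}.$$
Here $\pi(P)=\lfloor 2|P|/3\rfloor$ for a path and $\pi(P)=\lfloor(2|P|+1)/3\rfloor$ for a cycle.
2. If $G$ is weakly chordal, then
$$\operatorname{reg}R/I=\max\{\omega(A)+|\mathcal B|\},\qquad \operatorname{pd}R/I=\max\{|N^+(A)|+|V(\mathcal B)|\}.$$
Here $A\subseteq V^+$ and $\mathcal B$ is a strongly disjoint family in $G_A$. In the first maximum, $\mathcal B$ must cover $A\setminus N^+(A)$.

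Part 1 solves the path and cycle problem of [1]. The third theorem extends both main theorems of [1] to every power.

**Theorem C.** Let $D$ be a directed path or cycle with $V^+\neq\emptyset$. For every $t\ge1$,
$$\operatorname{reg}R/I^t=\Phi_t:=\max_{\emptyset\ne A\text{ admissible}}\{\rho(A)+(t-1)(\mu(A)+1)\}.$$

The case $t=1$ is the pair of formulas in [1]. Theorem C removes the weight hypothesis of [6, 7] for paths and cycles. Together with [5], it covers all weights and all powers for these graphs.

Unlike the formulas in [6, 7], this function need not be linear in $t$. For the directed path with weights $(1,w,1,w+1,1,w)$, $w\ge2$, it equals
$$\max\{2w+(t-1)(w+1),\ w+1+(t-1)(w+2)\},$$
whose slope changes at $t=w$. Higher powers for other orientations are not treated here.

## 2. Tools

We use the following known results.

**Hochster's formulas** [9]. We have $\operatorname{reg}G[U]=\max_{W\subseteq U}h(W)$. Also, $\operatorname{pd}G[U]$ is the largest $|W|-j$ with $W\subseteq U$ and $\widetilde H_{j-1}(\operatorname{Ind}G[W])\neq0$. For a simplicial complex $\Gamma$,
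$$\operatorname{depth}\Bbbk[\Gamma]=\min\{|F|+j:\widetilde H_{j-1}(\operatorname{lk}_\Gamma F)\ne0\}.$$
The link of a nonface is void and has zero homology.

**Takayama's formula** [10]. Let $K$ be a monomial ideal, let $a\in\mathbb Z^V$, and put $F=\{v:a_v<0\}$. Write $R_U=R[x_v^{-1}:v\in U]$ and
$$\Delta_a(K)=\{T\subseteq V\setminus F:x^a\notin KR_{F\cup T}\}.$$
Then $\dim H_{\mathfrak m}^{|F|+j}(R/K)_a=\dim\widetilde H_{j-1}(\Delta_a(K))$.

**Paths and cycles** [11, 12]. A path or cycle on $n$ vertices has regularity $\lfloor(n+1)/3\rfloor$ and projective dimension given by $\pi$. Its full vertex set has $h=\lfloor(n+1)/3\rfloor$, except that $h=-\infty$ for a path with $n\equiv1\pmod 3$. By the Künneth formula, $h$ and graph regularity are additive over components. So is projective dimension.

We also need three elementary facts. The first is the standard restriction lemma, and the third is a version of Morey's leaf lemma [13].

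**Lemma 1.** Let $L$ be a monomial ideal with a given set of monomial generators.

(a) If $L'$ is generated by those generators whose exponents satisfy prescribed upper bounds, then $\operatorname{reg}R/L'\le\operatorname{reg}R/L$.

(b) If some variable has a larger exponent in a monomial $f$ than in every generator of $L$, then
$$\operatorname{reg}R/(L,f)\ge\operatorname{reg}R/(L:f)+\deg f-1.$$

(c) If $g=x_ux_v^w$ is the only generator involving $x_v$, then $L^s:g=L^{s-1}$ for all $s\ge1$.

*Proof.* (a) The two Taylor complexes agree in multidegrees within the bounds. All Betti multidegrees of $R/L'$ are within the bounds.

(b) Use the sequence $0\to R/(L:f)(-\deg f)\to R/L\to R/(L,f)\to0$. The Betti multidegrees of the first module are divisible by $f$. By the Taylor complex, those of $R/L$ are not. Hence $\operatorname{Tor}_{i+1}(R/(L,f),\Bbbk)$ surjects onto $\operatorname{Tor}_i$ of the first module.

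(c) Suppose a product of $s$ generators divides $fg$. If $g$ is a factor, cancel it. Otherwise omit a factor divisible by $x_u$, or any factor if there is none. In both cases the remaining product divides $f$. The reverse inclusion is clear. ∎

## 3. Proofs of Theorems A and B

The next lemma is a relative form of the familiar comparison between links and induced subcomplexes; compare [14].

**Lemma 2.** Let $\Gamma$ be a complex on $X$ and let $B\subseteq X$. Then
$$\max\{j:\widetilde H_{j-1}(\operatorname{lk}_\Gamma F)\ne0,\ F\cap B=\emptyset\}
=\max\{j:\widetilde H_{j-1}(\Gamma|_W)\ne0,\ B\subseteq W\subseteq X\}.$$

*Proof.* For disjoint $F,E\subseteq X\setminus B$, put
$$\Gamma(F,E)=\{T\subseteq X\setminus(F\cup E):T\cup F\in\Gamma\}.$$
Let $j$ be maximal such that one of these complexes has $\widetilde H_{j-1}\ne0$. For $v\notin B\cup F\cup E$, the link–deletion sequence is
$$\widetilde H_j\Gamma(F,E)\to\widetilde H_{j-1}\Gamma(F\cup v,E)\to\widetilde H_{j-1}\Gamma(F,E\cup v)\to\widetilde H_{j-1}\Gamma(F,E).$$
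The first term is zero. So moving a vertex from $F$ to $E$ preserves nonvanishing, and we can reach $F=\emptyset$. If the third term is nonzero, so is the second or the fourth. Hence we can also reach $E=\emptyset$. Both maxima therefore equal $j$. ∎

**Proposition 3.** Let $Z\subseteq V$, $K=I+(x_z^{w_z}:z\in Z)$, and $X_A=V\setminus(N^+(A)\cup Z)$. Then
$$\operatorname{reg}R/K=\max\{\omega(A)+h(W):A\subseteq V^+,\ A\cap X_A\subseteq W\subseteq X_A\}.$$

*Proof.* If some $a_v\ge w_v$, then $\Delta_a(K)$ is void or a cone with apex $v$. So assume $a_v<w_v$ for all $v$. Put $A=\{v:a_v>0\}\subseteq V^+$ and $F=\{v:a_v<0\}$.

Let $U\supseteq F$. The generator $x_ux_v^{w_v}$ divides $x^a$ in $R_U$ exactly when $v\in U$ and $u\in U\cup A$. The generator $x_z^{w_z}$ divides it exactly when $z\in U$. Thus $x^a\notin KR_U$ exactly when $U$ is an independent subset of $X_A$. In other words,
$$\Delta_a(K)=\operatorname{lk}_{\Gamma_A}F,\qquad \Gamma_A=\operatorname{Ind}G[X_A].\tag{1}$$
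Every disjoint pair $(A,F)$ with $A\subseteq V^+$ occurs, and the largest corresponding total degree is $\omega(A)-|F|$. Takayama's formula gives
$$\operatorname{reg}R/K=\max\{\omega(A)+j:F\cap A=\emptyset,\ \widetilde H_{j-1}(\operatorname{lk}_{\Gamma_A}F)\ne0\}.$$
Apply Lemma 2 with $B=A\cap X_A$. ∎

*Proof of Theorem A.* The regularity formula is the case $Z=\emptyset$.

By (1), $\operatorname{depth}R/I$ is the least $|F|+j$ with $F\cap A=\emptyset$ and $\widetilde H_{j-1}(\operatorname{lk}_{\Gamma_A}F)\ne0$. The disjointness condition can be dropped. Indeed, a face $F$ of $\Gamma_A$ has the same link in $\Gamma_{A\setminus F}$, because $N^+(A\cap F)$ consists of neighbours of $F$. Hence $\operatorname{depth}R/I=\min_A\operatorname{depth}\Bbbk[\Gamma_A]$. The Auslander–Buchsbaum formula finishes the proof. ∎

The last step can also be deduced from Hochster's description of depth through the radicals $\sqrt{I:f}$.

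*Proof of Theorem B.* (1) The projective dimension formula follows directly from Theorem A and Section 2.

Suppose $A$ is admissible. From each path component of $G_A$ of order $3k+1$, delete a vertex $v_{3i+1}\notin A$. This leaves paths of orders $3i$ and $3(k-i)$. The set $W$ of all remaining vertices of $G_A$ is allowed in Theorem A. It satisfies $h(W)=\operatorname{reg}G_A=\rho(A)-\omega(A)$, which is the largest possible value.

Suppose instead that a component $v_1\cdots v_{3k+1}$ violates admissibility, and let $W$ be allowed in Theorem A. List in increasing order the number $0$, the indices $i$ with $v_i\notin W$, and $3k+2$. None is $1$ modulo $3$, so two consecutive entries have residues $0$ and $2$, in that order. Between them lies a component of $G[W]$ of order $1$ modulo $3$. Hence $h(W)=-\infty$.

(2) For weakly chordal $G$, we have $\widetilde H_{j-1}(\operatorname{Ind}G[W])\ne0$ if and only if $W$ is the vertex set of a strongly disjoint family with $j$ members. Sufficiency is due to Kimura [15], and necessity is [16, Theorem 3.4]. Substitute this into Theorem A and Hochster's formula. ∎

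## 4. Powers: the lower bound and a key inequality

From now on, $D$ is a directed path or cycle on $1,\dots,n$, with $V^+\ne\emptyset$. Its generators are $g_i=x_ix_{i+1}^{w_{i+1}}$, with indices modulo $n$ for a cycle. For a nonnegative integer vector $y$, write $g^y=\prod g_i^{y_i}$ and $|y|=\sum y_i$.

A *gap* of $S\subseteq V^+$ is a vertex $u\notin S$ with $u-1,u+1\in S$. The pairs $\{u,u+1\}$ belonging to different gaps are disjoint.

Only the last vertex of a component of $G_S$ can belong to $S$. So admissibility fails exactly when some component is a single vertex of $S$. Equivalently, **$S$ is admissible if and only if it has no gap.**

### The lower bound

Let $A\neq\emptyset$ be admissible. Let $F$ consist of the first vertices of those components of $G_A$ whose order is $1$ modulo $3$. Then $F\cap A=\emptyset$. Define $a$ by $a_v=w_v-1$ on $A$, $a_v=-1$ on $F$, and $a_v=0$ elsewhere.

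Passing to the link of $F$ replaces a component of order $3k+1$ by one of order $\max(3k-1,0)$. By (1), therefore,
$$\widetilde H_{j-1}(\Delta_a(I))\ne0\quad\text{for }j=\rho(A)-\omega(A).$$

Choose $v\in A$ with $w_v=\mu(A)$. If $v-1$ belonged to $F$, its component would be $\{v-1,v\}$, which has the wrong order. So $x^b=x^ag_{v-1}^{t-1}$ also has negative support $F$. We claim that $\Delta_b(I^t)=\Delta_a(I)$.

Let $U\supseteq F$. Clearly $x^a\in IR_U$ implies $x^b\in I^tR_U$. Suppose that $x^b\in I^tR_U$ but $x^a\notin IR_U$. If the vertex $v+1$ exists, then $v+1\notin U$ and $b_{v+1}=a_{v+1}<w_{v+1}$. So $g_v$ does not divide $x^b$ in $R_U$. Thus $x^b\in L^tR_U$, where $L=(g_i:i\ne v)$. Lemma 1(c) gives $x^a\in LR_U$, a contradiction. This proves the claim.

Takayama's formula now gives $\operatorname{reg}R/I^t\ge\rho(A)+(t-1)(\mu(A)+1)$. Hence $\operatorname{reg}R/I^t\ge\Phi_t$.

### The key inequality

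**Lemma 4.** If $\emptyset\neq S\subseteq V^+$ has at most $p$ gaps, there is an admissible $A'\subseteq S$ with $\mu(A')=\mu(S)$ and $\omega(A')\ge\omega(S)-p(\mu(S)-1)$.

*Proof.* Fix $v\in S$ of maximal weight. While a gap remains, delete from $S$ a neighbour of that gap other than $v$. This destroys the gap. It creates no new gap, since the deleted vertex has a neighbour outside $S$. At most $p$ vertices are deleted. ∎

For $y$ indexed by the edges, put
$$B_y=\{i+1:y_i>0\},\qquad K_y=I+(x_z^{w_z}:z\in N^+(B_y)).$$

**Lemma 5.** If $|y|\le t-1$, then $\deg g^y+\operatorname{reg}R/K_y\le\Phi_t$.

*Proof.* Write $B=B_y$. Choose $(A,W)$ attaining the maximum in Proposition 3 for $Z=N^+(B)$, and put $S=(A\cup B)\cap V^+$.

If $S=\emptyset$, the left side is at most $2(t-1)+\lfloor(n+1)/3\rfloor$. This is at most $\Phi_t$, because $\rho(\{v\})\ge\lfloor(n+1)/3\rfloor$ for every $v\in V^+$.

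Now let $S\ne\emptyset$ and $m=\mu(S)$. For each gap $u$ of $S$, the pair $\{u,u+1\}$ meets $B\setminus A$. Otherwise $u\notin A\cup B$ and $u+1\in A$, which forces $u+1\in W$. All neighbours of $u+1$ lie in $N^+(S)$, so it would be isolated in $G[W]$. This would give $h(W)=-\infty$.

Thus $S$ has at most $|B\setminus A|$ gaps. Lemma 4 gives an admissible $A'\subseteq S$ with $\mu(A')=m$ and
$$\omega(A)\le\omega(A')+\sum_{v\in B\setminus A}(m-w_v).$$
Every $v\in B$ has weight at most $m$, so
$$\deg g^y\le(t-1)(m+1)-\sum_{v\in B}(m-w_v).$$
Finally, $W$ avoids $N^+(A')$, so $h(W)\le\operatorname{reg}G_{A'}$. Adding these three inequalities gives
$$\deg g^y+\omega(A)+h(W)\le\rho(A')+(t-1)(m+1)\le\Phi_t.\qquad∎$$

## 5. The upper bound for paths

We use the following filtration principle. Let $L'\subseteq L$ be monomial ideals. Suppose the monomials of $L\setminus L'$ are labelled by a finite totally ordered set, and that labels weakly increase under divisibility. Then $L/L'$ has a finite filtration whose factors have the classes of equally labelled monomials as bases. In a factor, a product that leaves the class is zero. The regularity of $L/L'$ is at most the largest regularity of a factor.

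For both paths and cycles, put $J=(g_1,\dots,g_{n-1})$. For a monomial $f=x^c$, let $\nu(f)=\max\{s:f\in J^s\}$. Divide $f$ by the highest possible power of $g_{n-1}$, then by that of $g_{n-2}$, and so on. The resulting exponent vector $y(f)=(y_1,\dots,y_{n-1})$ satisfies
$$y_i=\min\left\{c_i,\left\lfloor\frac{c_{i+1}-y_{i+1}}{w_{i+1}}\right\rfloor\right\},\tag{2}$$
where we set $y_0=y_n=0$. Repeated use of Lemma 1(c) gives $\nu(f)=|y(f)|$.

Order the vectors $y$ first by $|y|$, and then lexicographically starting from $y_{n-1}$. Then $y(f)$ is the largest $y$ with $g^y\mid f$. In particular, $y(f)$ weakly increases under divisibility.

If $f=g^yx^r$, then $c_i=y_i+w_iy_{i-1}+r_i$. By (2), $y(f)=y$ holds exactly when, for each $1\le i<n$,
$$r_{i+1}<w_{i+1}\qquad\text{or}\qquad r_i=y_{i-1}=0.\tag{3}$$
The second alternative is equivalent to $c_i=y_i$. Conditions (3) together say that $x^r$ lies outside
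$$J_y=J+(x_{i+2}^{w_{i+2}}:y_i>0,\ i\le n-2).$$
So $R/J^t$ has a filtration with factors $(R/J_y)(-\deg g^y)$, where $|y|\le t-1$.

For a path, $J=I$ and $J_y=K_y$. Lemma 5 gives $\operatorname{reg}R/I^t\le\Phi_t$, proving Theorem C for paths.

## 6. The upper bound for cycles

Label the cycle so that $w_1=m=\mu(V)\ge2$, and put $g=g_n=x_nx_1^m$.

The ideal $J_y$ is obtained from $K_{(y,0)}$ by discarding the generators divisible by $x_1^2$. By Section 5 and Lemmas 1(a) and 5, $\operatorname{reg}R/J^t\le\Phi_t$.

Put $Q_k=\sum_{l=0}^k g^lJ^{t-l}$, so that $Q_0=J^t$ and $Q_t=I^t$. In view of the sequence $0\to I^t/J^t\to R/J^t\to R/I^t\to0$, it suffices to prove
$$\operatorname{reg}(Q_k/Q_{k-1})\le\Phi_t+1\qquad(1\le k\le t).$$
Fix $k$ and put $s=t-k$.

### Step 1. A monomial basis

Recurrence (2) has two consequences.

(i) If $\delta=y(x_nf)-y(f)$, then $\delta_{n-1}\in\{0,1\}$, and $\delta_i\in\{0,-\delta_{i+1}\}$ for $i<n-1$. In particular, $\nu(x_nf)\le\nu(f)+1$.

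(ii) If $\nu(x_1f)=\nu(f)$, then $y(x_1^Nf)=y(f)$ for all $N\ge0$. This holds because $c_1$ occurs only as the first term of the minimum defining $y_1$.

The monomials of $Q_k\setminus Q_{k-1}$ are the $g^kf$ with $\nu(f)\ge s$ and $\nu(g^lf)<s+l$ for $1\le l\le k$. These conditions are equivalent to
$$\nu(f)=\nu(gf)=s.\tag{4}$$
Necessity follows by taking $l=1$. Conversely, (4) and (ii) give $y(x_1^Nx_nf)=y(x_nf)$ for all $N$, and this vector has sum $s$. Then (i) gives $\nu(g^lf)\le s+l-1$. We have also shown that (4) implies $y(gf)=y(x_nf)$.

### Step 2. A filtration with cyclic factors

Label $g^kf$ by the pair $(y,y')=(y(f),y(gf))$, and order pairs lexicographically. The filtration principle applies. Fix a nonempty class.

Since $|y|=|y'|$, fact (i) shows that there is $u\equiv n\pmod2$, with $1\le u\le n$, such that $y'_i=y_i$ for $i<u$ and
$$(y'_u-y_u,\dots,y'_{n-1}-y_{n-1})=(-1,1,\dots,-1,1).$$
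This list is empty if $u=n$. Put
$$O'=\{u+1,u+3,\dots,n-1\},\qquad O=O'\cup\{1\}.$$
For a member of the class, write $f=g^yx^r$ and $gf=g^{y'}x^{r'}$. Then
$$x^r\,g_ug_{u+2}\cdots g_n=x^{r'}g_{u+1}g_{u+3}\cdots g_{n-1}.$$
For $i\in O'$, comparing exponents gives
$$r_i+w_i=r'_i+1,\qquad r_{i+1}+1=r'_{i+1}+w_{i+1}.$$
Since $y_{i-1}>0$, condition (3) for $f$ at index $i$ gives $r_{i+1}<w_{i+1}$. The exponent of $x_{i-1}$ in $gf$ is at least $y_{i-1}>y'_{i-1}$, so (3) for $gf$ at index $i-1$ gives $r'_i<w_i$. Therefore
$$(r_i,r_{i+1})=(0,w_{i+1}-1),\qquad(r'_i,r'_{i+1})=(w_i-1,0)\qquad(i\in O').$$
Conversely, these values guarantee (3) at all indices at least $u$, for both $f$ and $gf$.

It remains to choose $\bar f=x_1^{r_1}\cdots x_u^{r_u}$. The corresponding part of $x^{r'}$ is $x_ux_1^m\bar f$. At indices below $u$, condition (3) for $gf$ implies condition (3) for $f$. So the only constraint on $\bar f$ is
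$$x_ux_1^m\bar f\notin L:=(g_1,\dots,g_{u-1})+(x_{i+2}^{w_{i+2}}:y'_i>0,\ i\le u-2).$$

The factor is thus $\Bbbk[x_1,\dots,x_u]/(L:x_ux_1^m)$, with its generator in degree $d+\omega(O)+2$, where $d=\deg(g^{k-1}g^{y'})$. It remains to prove
$$d+\omega(O)+1+\operatorname{reg}R/(L:x_ux_1^m)\le\Phi_t.\tag{5}$$

### Step 3. The case $u\ge2$

In the product $g^{k-1}g^{y'}$, replace every factor $g_{u-1}$ by $g_n$, and call the result $g^z$. Then $|z|=t-1$ and $z_{u-1}=0$. Also $z_i>0$ for $i\in O'$. Since $g_n$ has maximal degree, $\deg g^z\ge d$.

Discard from $K_z$ all generators involving any of $x_{u+2},x_{u+4},\dots,x_n$. Nothing is discarded if $u=n$. What remains consists of the generators of $L$, possibly $x_2^{w_2}$, and the monomials
$$g_u\qquad\text{and}\qquad x_{i+2}^{w_{i+2}}\quad(i\in O').\tag{6}$$

The monomials (6) are pairwise coprime, and their product is $x_u\prod_{v\in O}x_v^{w_v}$. Each contains a variable $x_v$, $v\in O$, to a higher power than any other remaining generator does. For $v\in O'$, no other remaining generator involves $x_v$. For $v=1$, the only other one is $g_1$, with exponent $1<m$.

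Apply Lemma 1(a), and then Lemma 1(b) successively to the monomials (6). Their degrees, each reduced by one, sum to $\omega(O)+1$. The final colon ideal is $L:x_ux_1^m$, whether or not $x_2^{w_2}$ was present, because $x_2^{w_2}\in L:x_1^m$. Hence
$$\operatorname{reg}R/K_z\ge\omega(O)+1+\operatorname{reg}R/(L:x_ux_1^m).$$
Lemma 5, applied to $z$, proves (5).

### Step 4. The case $u=1$

Here $L=0$, $n=2p+1$ with $p\geq 1$, and $V\setminus O=\{3,5,\dots,n\}$. Since $y'_2,y'_4,\dots,y'_{n-1}$ are positive,
$$d\le(t-1)(m+1)-\sum_{v\notin O}(m-w_v).$$
So the left side of (5) is at most
$$(t-1)(m+1)+\omega(V)-p(m-1)+1.\tag{7}$$

If $V^+=V$, then $V$ is admissible and $p(m-1)\ge1$. So (7) is at most $\Phi_t$.

Otherwise, apply Lemma 4 to $V^+$, which has at most $p$ gaps. We obtain a nonempty admissible $A'\neq V$ with $\mu(A')=m$ and $\omega(A')\ge\omega(V)-p(m-1)$. Choose $v\in A'$ with $v-1\notin A'$. Since $A'$ has no gap, $v-2\notin A'$, so the edge $\{v-1,v\}$ lies in $G_{A'}$. Thus $\rho(A')\ge\omega(A')+1$, and again (7) is at most $\Phi_t$.

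This proves (5) and completes the proof of Theorem C. ∎
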